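\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsthm,mathtools,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Car}{\mathscr{C}}
\newcommand{\fm}{\mathfrak{m}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Wild primitive extensions of a function field]{On the number of wild primitive extensions of a global function field}
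\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Malle's conjecture, function fields, wild ramification, Cartier operator}
\subjclass[2020]{11R45, 11R58, 11S15}

\begin{abstract}
We count by discriminant the extensions of degree $p^k$ of a global function field $K$ of characteristic $p$ whose Galois group is a given primitive metabelian group $\F_{p^k}\rtimes\mu_m$.

We parametrize these extensions by equivariant homomorphisms on the id\`ele class groups of tame cyclic extensions of $K$. The obstruction to the local--global principle is then controlled by logarithmic differentials.

If $p=2$ or $k\ge3$, and in several further cases, we obtain over every $K$ an asymptotic formula with the exponents predicted by the wild form of Malle's conjecture. In particular we settle the case of $A_4$-quartic extensions in characteristic $2$.
\end{abstract}

\maketitle

\section{Introduction}

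Let $K$ be a global function field of characteristic $p$ with constant field $\F_q$, and let $G$ be a transitive permutation group. Denote by $N(n)$ the number of isomorphism classes of separable extensions $E/K$ which have Galois group $G$, as a permutation group on the embeddings of $E$, and discriminant of degree at most $n$. The growth of $N(n)$ is expected to be governed by the Euler product
\begin{equation}\label{heur}
\prod_v\ \frac1{|G|}\sum_{\phi:\Gal(K_v^{\rm sep}/K_v)\to G}T^{d(\phi)\deg v},
\end{equation}
where $d(\phi)$ is the discriminant exponent. If \eqref{heur} has radius of convergence $q^{-a}$ and a pole of order $b$ at $T=q^{-a}$, one expects $N(n)\asymp n^{b-1}q^{an}$, possibly after a thin set of extensions is discarded. For number fields this is Malle's conjecture \cite{Malle}, in the form given by Bhargava's heuristic \cite{Bh}. Darda and Yasuda \cite{DY} formulated a conjecture of this type for wild stacks, which includes the case $p\mid|G|$. We shall use only the form \eqref{heur}.

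In 1989 Wright \cite{Wr} treated the abelian groups of order prime to $p$. For the other groups of order prime to $p$, the homology of Hurwitz spaces gives an essentially complete answer when $K=\F_q(t)$ and $q$ is large \cite{LL,Sa}. The wild case was taken up by Lagemann \cite{La} in 2012. Potthast \cite{Po} counted elementary abelian $p$-extensions by discriminant, Darda and Yasuda \cite{DY2} considered abelian $p$-groups with more general heights, and Gundlach and Seguin \cite{GS,GS2} counted extensions for certain $p$-groups of class $2$ by the last ramification jump.

Little is known for non-abelian groups which allow both tame and wild ramification. The groups $S_3,S_4,S_5$ are covered by the geometry of numbers \cite{BSW}. In 2026 Kl\"uners and M\"uller \cite{KM} and Seguin \cite{Se} counted the extensions of a \emph{local} field with group contained in $AGL_1(p)$, and a global sequel to \cite{Se} is announced there. The group $A_4$ is a well-known test case for Malle's conjecture; see \cite{LP} for number fields and \cite{DNTW} for function fields. As far as we know, no asymptotic formula was available for it in characteristic $2$.

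Here we deal with the non-abelian primitive metabelian groups of degree $Q=p^k$. These are the groups $G=\F_Q\rtimes\mu_m$, where $m\ge2$ and $k$ is the order of $p$ modulo $m$. We prove that
\[
N(n)\sim c(n)\,n^{b-1}q^{an},
\]
with $c(n)$ positive and periodic and with $a,b$ given by \eqref{heur}, whenever $p=2$ or $k\ge3$, and for many of the groups with $k\le2$ (Theorem \ref{main}). There is no condition on $q$ or on the genus, and no thin set is removed. In characteristic $2$ the exponents are
\[
(a,b)=\begin{cases}
(\frac12,6)&\text{if $G=A_4$ and }q\equiv1\pmod3,\\
(\frac12,4)&\text{if $G=A_4$ and }q\equiv2\pmod3,\\
(\frac{k+1}{2^{k+1}-2},1)&\text{if }k\ge3.
\end{cases}
\]
Except for $A_4$, our error term saves a power.

\subsection*{The idea of the proof}
An extension with group $G$ is given by a tame cyclic extension $L/K$ and an equivariant homomorphism from the id\`ele class group of $L$ onto the irreducible module $\F_Q$. Its discriminant can be read from the filtration of the local units. Over a $p$-adic field, Del Corso, Dvornicich and Monge \cite{DDM} classified the primitive extensions of degree $p^k$ in this way, by irreducible modules over a tame extension, and found their multiplicities by splitting the unit filtration. We use both devices.

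Globally, local homomorphisms glue only if they kill the $p$-torsion of the class group of $L$. This torsion is a space of logarithmic differentials. Fourier inversion therefore writes the generating series as a sum of Euler products, indexed by $L$ and by a differential on $L$ (Section \ref{sec:corr}). The zero differential gives the main term.

For a non-zero differential, the leading wild terms of the factor at a place cancel unless the differential vanishes there. At a place ramified in $L$, they survive only if the order of vanishing exceeds the exponent of the different. This rests on an inequality about digits in base $p$ (Section \ref{sec:local}). By the Riemann--Hurwitz formula, cancellation must then occur on a positive proportion of the branch divisor (Section \ref{sec:class}).

This suffices when the tame terms of \eqref{heur} are smaller than the wild ones. For $A_4$ they have the same size, and we must count the differentials on average over $L$. This is possible because, in characteristic $2$, the equations for a logarithmic differential are linear in each of the two sections defining a cyclic cubic cover. In Section \ref{sec:count} we sum the main terms over $L$.

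Our result does not cover all the groups with $p$ odd and $k\le2$. The ones left out are those for which condition \eqref{W} below fails, among them $D_p$ and $AGL_1(p)$. For them our method would need an average estimate for the $p$-torsion of class groups, which we have only for $A_4$.

\section{Notation and preliminaries}\label{sec:not}

Let $m\ge2$ be prime to $p$, let $\ell$ be its least prime factor, let $k$ be the order of $p$ modulo $m$, and put $Q=p^k$. We set $V=\F_Q\subset\bar\F_q$, $H=\mu_m\subset\F_Q^\times$ and $G=V\rtimes H$, acting on $V$ by affine maps. The $\F_p[H]$-module $V$ is irreducible. By ``$G=A_4$'' we always mean $(p,m)=(2,3)$. We fix an embedding $H\subset\mathbb C^\times$.

We write $g$ for the genus of $K$ and $\Gamma_F$ for the absolute Galois group of a field $F$. All homomorphisms are continuous. Degrees of places are taken over $\F_q$, and $q_v=q^{\deg v}$, $T_v=T^{\deg v}$. The unit group of $K_v$ is $U_v$. For a power series we put $\|\sum a_nT^n\|_\rho=\sum|a_n|\rho^n$. Implied constants, and constants denoted by $C$, may depend on $K$, $G$ and $\epsilon$. For a finite set $S$ of places of total degree $\deg S$ we have the standard estimates
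\begin{equation}\label{div}
C^{|S|}\ll q^{\epsilon\deg S},\qquad \prod_{v\in S}(1+C/q_v)\ll(1+\deg S)^\epsilon .
\end{equation}

We identify characters $\chi:\Gamma_K\to H$ with id\`ele class characters, and denote by $f(\chi)$ the total degree of the ramified places. Only boundedly many $\chi$ have the same restrictions to all the $U_v$. So the number of $\chi$ with $f(\chi)=f$ is $O(q^{(1+\epsilon)f})$, and it is $O((f+1)q^f)$ if $m=3$.

Let $\chi_v:\Gamma_{K_v}\to H$ cut out the extension $L_w$, with group $H_w\subseteq H$, ramification index $e$ and maximal ideal $\fm=(\pi)$. Fix an $\F_q$-embedding of the residue field of $v$ in $\bar\F_q$. The inertia group has the faithful character $\theta(\sigma)=\sigma(\pi)/\pi\bmod\fm$, and $\chi_v=\theta^{ex}$ on it, for a unique $x\in\frac1m\Z/\Z$ of order $e$. We call $x$ the \emph{type} of $\chi_v$. The restriction of $\chi_v$ to $U_v$ is
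\begin{equation}\label{type}
\alpha\mapsto\bar\alpha^{\pm(q_v-1)x},
\end{equation}
where the sign depends only on the normalization of the reciprocity map. Thus the elements of $\Hom(U_v,H)$ correspond to the types $x$ with $(q_v-1)x=0$.

Let $\bar U_w=U_w/U_w^p$, and let $\bar U^j_w$ be the image of $1+\fm^j$. Then $\bar U_w=\bar U^1_w$, and $\bar U^j_w/\bar U^{j+1}_w$ is isomorphic to $\fm^j/\fm^{j+1}$ if $p\nmid j$ and is trivial otherwise. Hence
\begin{equation}\label{dlog}
\alpha\in\bar U_w^j\iff\ord_w(\dlog\alpha)\ge j-1,
\end{equation}
where $\dlog\alpha=d\alpha/\alpha$. The Cartier operator $\Car$ is additive, satisfies $\Car(h^p\vartheta)=h\Car(\vartheta)$ and fixes every $\dlog\alpha$. Its kernel consists of the exact differentials.

\begin{lemma}\label{Lbound}
Let $K'$ be a fixed constant field extension of $K$. Let $\varphi$ be a tame id\`ele class character of $K'$ of finite order, unramified outside $S$, which does not factor through the degree. Then $L(U,\varphi)=\prod_{v'}(1-\varphi(v')U^{\deg v'})^{-1}$ is a polynomial, and
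\begin{align*}
|L(U,\varphi)|&\ll q^{\epsilon\deg S}&&\text{for }|U|\le q^{-3/4},\\
|L(U,\varphi)|&\gg(1+\deg S)^{-\epsilon}&&\text{for }|U|\le q^{-1}.
\end{align*}
\end{lemma}
\begin{proof}
Put $D=3+\deg S$. By Weil's theorem, $L$ is a polynomial of degree $O(D)$ with all its zeros on $|U|=q^{-1/2}$. So $\log L=\sum a_nU^n/n$ with $a_n\ll\min(q^n,Dq^{n/2})$. This gives $|\log L|\ll D^{1/2}$ in the first range and $|\log L|\ll1+\log\log D$ in the second.
\end{proof}

\section{The correspondence and a summation formula}\label{sec:corr}

For $\chi:\Gamma_K\to H$, let $V_\chi$ be $V$ with the action given by $\chi$. A cocycle $c$ with values in $V_\chi$ defines a homomorphism $(c,\chi):\Gamma_K\to G$, hence an \'etale algebra of degree $Q$. The following is a global counterpart of \cite[Thm.~3.2]{DDM} for the group $G$.

\begin{prop}\label{corr}
Each isomorphism class of extensions with group $G$ arises from exactly $k(Q-1)$ pairs $(\chi,c)$ with $\chi$ surjective and $0\ne c\in H^1(K,V_\chi)$. Every such pair gives an extension with group $G$.
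\end{prop}
\begin{proof}
The classes correspond to the surjections $\Gamma_K\to G$, modulo the normalizer of $G$ in the symmetric group of $V$. This normalizer preserves the Sylow subgroup $V$ and the algebra $\F_p[H]=\F_Q$ of its endomorphisms, so it is $A\Gamma L_1(Q)$, of order $kQ(Q-1)$. It acts freely, because $H$ fixes a single point and so $G$ has trivial centralizer.

Let $\chi$ be surjective with fixed field $L$. As $p\nmid m$, restriction gives $H^1(K,V_\chi)=\Hom_H(\Gamma_L,V)$. Since $V$ is irreducible, $(c,\chi)$ is surjective exactly when the class of $c$ is non-zero. Each class contains $Q$ cocycles.
\end{proof}

Put $\cH_v=\Hom_{H_w}(\bar U_w,V)$. By local class field theory, this is the quotient of $H^1(K_v,V_\chi)=\Hom_{H_w}(L_w^\times,V)$ by the unramified classes. The discriminant exponent $d(c)$ depends only on the image of $c$ in $\cH_v$. For a character $\psi$ of $\cH_v$ we define
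\[
Z_v(\chi,\psi)=\sum_{c\in\cH_v}\psi(c)\,T_v^{d(c)} .
\]
For $\chi$ surjective with fixed field $L$, let
\[
\cS_L=\{\alpha\in L^\times:\dv\alpha\in p\operatorname{Div}(L)\}/L^{\times p}\cong\Pic(L)[p].
\]
An element $\omega\in\Hom_H(V,\cS_L)$ has local components $\omega_w:V\to\bar U_w$. It defines the characters
\[
\psi_{\omega,v}(c)=\exp\bigl(2\pi i\,[H:H_w]\tr_{\F_p}(c\circ\omega_w)/p\bigr).
\]
The next result is a Poisson formula. Formulas of this kind are used over number fields in \cite{FLN,AO}.

\begin{theo}\label{poisson}
We have the identity of formal power series
\[
k(Q-1)\sum_{E}T^{\deg\operatorname{disc}(E/K)}=M(T)+M_1(T)-M_0(T),
\]
where $E$ runs over the classes of extensions with group $G$ and, with $\chi$ running over the surjective characters,
\begin{gather*}
M=\sum_\chi\prod_vZ_v(\chi,1),\qquad M_0=\sum_\chi\prod_vT_v^{(Q-1)(1-1/e_v)},\\
M_1=\sum_\chi\ \sum_{0\ne\omega\in\Hom_H(V,\cS_L)}\ \prod_vZ_v(\chi,\psi_{\omega,v}).
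\end{gather*}
\end{theo}
\begin{proof}
Let $C_L$ be the id\`ele class group. An element of $L$ which is a $p$-th power in one completion has zero differential, so it is a $p$-th power. Thus $C_L[p]=0$, and we have an exact sequence
\[
0\to\cS_L\to\prod_w\bar U_w\to C_L/p\to\Pic(L)/p\to0 .
\]
The functor $\Hom_H(-,V)$ is exact on these modules, and gives
\[
0\to\Hom_H(\Pic L,V)\to H^1(K,V_\chi)\to\bigoplus_v\cH_v\to\Hom_H(\cS_L,V)\to0 .
\]
The two outer groups have the same order. Indeed $V^H=0$, so we may replace $\Pic L$ by the finite module $P=\Pic^0L$, and $P/p$ and $P[p]$ have the same composition factors.

The pairing $(\phi,\omega)\mapsto\tr(\phi\circ\omega)$ between $\Hom(\cS_L,V)$ and $\Hom(V,\cS_L)$ is perfect and $H$-invariant. As $p\nmid m$, it remains perfect on the invariants. By orthogonality of characters,
\[
\sum_{c\in H^1(K,V_\chi)}\prod_vT_v^{d(c_v)}=\sum_{\omega}\prod_vZ_v(\chi,\psi_{\omega,v}).
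\]
Now remove $c=0$, sum over $\chi$, and use Proposition \ref{corr}.
\end{proof}

\section{The structure of the local factors}\label{sec:local}

\subsection{The breaks of a type}
For $x\in\frac1m\Z/\Z$ and $0<y\in\frac1m\Z$, let $\mu_x(y)$ be the number of $i\in\Z/k\Z$ with $y\equiv p^ix\pmod1$. We call $y$ a \emph{break} of $x$ if $\mu_x(y)>0$ and $p\nmid my$. Since $\mu_x(py)=\mu_x(y)$, we may define
\begin{equation}\label{rx}
r_x(s)=\sum_{y\le s,\ y\text{ a break}}\mu_x(y)=\sum_{s/p<y\le s}\mu_x(y).
\end{equation}
We put
\[
A=\max_{x}\ \max_{s\text{ a break of }x}\ \frac{1+r_x(s)}{1+s},\qquad a=\frac A{Q-1},
\]
and call $(x,s)$ \emph{extremal} if it attains the maximum. Write $A_j=(1+j(p-1))/p$. The pair $(0,p-1)$ gives the value $A_k>k(p-1)/p$, and $r_x(s+p)=r_x(s)+k(p-1)$. So the maximum exists, $A\ge A_k$, and extremal pairs have $s<p$. In particular $A$ is found by a finite computation.

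\begin{lemma}\label{digits}
If $(x,s)$ is extremal, then every break $y\le1$ of $x$ satisfies $y\le s$.
\end{lemma}
\begin{proof}
We may suppose $s<1$, so that $x\neq0$. Let $x_i\in(0,1)$ represent $p^ix$, and let $I=\{i\in\Z/k\Z:s/p<x_i\le s\}$. By \eqref{rx}, $r:=r_x(s)=|I|\ge1$. If $i$ and $i+1$ lie in $I$, then $px_i>s\ge x_{i+1}$, so $px_i\ge1+x_{i+1}$. Hence, if $I$ contains a run of $J$ consecutive indices,
\begin{equation}\label{run}
1+s>1+p^{-1}+\dots+p^{1-J}=(1-p^{-J})\frac p{p-1}.
\end{equation}

Suppose that $y=x_i$ is a break with $y>s$. We shall show that $(1+s)A_k>1+r$, contradicting extremality. We have $i\notin I$, so $r\le k-1$. If $s\ge1/(p-1)$, then $(1+s)A_k>k$ and we are done.

Let $s<1/(p-1)$. Since $y/p\notin\frac1m\Z$, we have $x_{i-1}\ge(1+y)/p>s$. So two consecutive indices lie outside $I$, and $I$ consists of at most $k-r-1$ maximal runs. If $J$ is the greatest length of a run, then $k\ge1+r+r/J$. As $p^J\ge J+1$, we have $(1-p^{-J})(1+1/J)\ge1$, and \eqref{run} gives
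\[
(1+s)A_k>(1-p^{-J})k+\frac1p\ge r+1-p^{-J}+\frac1p\ge r+1.\qedhere
\]
\end{proof}

The condition which makes the tame terms negligible is
\begin{equation}\label{W}\tag{W}
A>\frac{\ell}{\ell-1}.
\end{equation}

\begin{prop}\label{cases}
Condition \eqref{W} holds in each of the following cases:
\begin{enumerate}
\item[\rm a)] $k\ge3$;
\item[\rm b)] $k=2$, $p$ is odd, and either $m$ is odd or $\gcd(m,p-1)\ge3$;
\item[\rm c)] $k=1$ and $m\ge5$ is odd.
\end{enumerate}
If $p=2$ and $k\ge3$, then $A=(k+1)/2$ and $(0,1)$ is the only extremal pair. If $G=A_4$, then $A=3/2$ and the extremal pairs are $(0,1)$ and $(\pm\frac13,\frac13)$.
\end{prop}
\begin{proof}
The right side of \eqref{W} is at most $2$, and at most $3/2$ for odd $m$. For $k\ge3$ we have $A_k\ge3-2/p$, which proves a). In case b), use $A_2\ge5/3$ if $m$ is odd; otherwise $x=s=1/\gcd(m,p-1)$ gives $A\ge9/4$. In case c), $x=s=1/m$ gives $A\ge5/3$. For $A_4$ one checks the breaks below $2$, which are $1$ for $x=0$ and $\frac13,\frac53$ for $x\ne0$.

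Let $p=2$, $k\ge3$ and $x\ne0$. We must show that $(1+s)A_k>1+r$ for the breaks $s<2$, where $r=r_x(s)$. If $s>1$ this is clear, as $r\le k$ by \eqref{rx}. If $s<1$, take $I$ and $J$ as in the last proof. By \eqref{run}, $I\ne\Z/k\Z$. So $z=k-r\ge1$, $r\le Jz$ and $(1+s)A_k>(1-2^{-J})(k+1)$. This suffices if $k+1\le2^Jz$, which holds unless $J=1$ and $r=z$.

In the remaining case $I$ consists of every second index. Take $i\in I$ with $x_i$ minimal. Then $4x_i>s$, so $x_i\le x_{i+2}\le4x_i-1$. Therefore $s\ge1/3$, and $(1+s)A_k\ge2(k+1)/3>1+k/2$.
\end{proof}

\emph{From now on we assume that \eqref{W} holds or that $G=A_4$.}

\subsection{The filtration of the local cohomology}
Fix $\chi_v$, of type $x$. All dimensions below are over $\F_p$.

\begin{lemma}\label{graded}
If $W\subseteq V$ is an $H_w$-submodule and $p\nmid j$, then
\[
|\Hom_{H_w}(\bar U^j_w/\bar U^{j+1}_w,W)|=q_v^{\mu_x(j/e)\dim W/k}.
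\]
\end{lemma}
\begin{proof}
By trace duality, $\Hom(\fm^j/\fm^{j+1},W)=(\fm^{-j}/\fm^{1-j})\otimes_{\F_p}W$. This is a vector space over the residue field of $w$, with a semilinear action of $H_w$. Let $\nu$ be the multiplicity of $\theta^j$ in $W\otimes\bar\F_q$. The inertia invariants form a subspace of rank $\nu$, so by Hilbert's Theorem 90 there are $q_v^\nu$ invariants under $H_w$. Now $V\otimes\bar\F_q=\bigoplus_i\chi_v^{p^i}$, and $V$ is isotypic under inertia. So $\nu=\mu_x(j/e)\dim W/k$.
\end{proof}

A \emph{flag} is a decreasing, left continuous family $\cW=(W^u)_{u>0}$ of $H_w$-submodules of $V$, which is zero for large $u$ and jumps only at breaks of $x$. Each $c\in\cH_v$ has the flag $W^u(c)=c(\bar U_w^{\lceil eu\rceil})$; its jumps are breaks by Lemma \ref{graded}. Since $L_w/K_v$ is tame, $W^u(c)$ is the image in $G$ of the upper ramification group $\Gamma_{K_v}^u$ (see \cite[Chap.~IV and XV]{Serre}).

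For $1\le i\le k$, let $s_i$ be the largest $u$ with $\dim W^u\ge i$, or $0$ if there is none. Put $s^*=s+1/e$ for $s>0$, and $0^*=0$. With $W=c(\bar U_w)$, the inertia group has $1+(Q/|W|-1)/e$ orbits on $V$, and $\Gamma^u_{K_v}$ has $Q/|W^u|$ orbits. The discriminant exponent is the Artin conductor of the permutation representation. So $d(c)$ depends only on the flag of $c$, and equals
\begin{equation}\label{d}
d(\cW)=(Q-1)\Bigl(1-\frac1e\Bigr)+\sum_{i=1}^k\Bigl(\frac Q{p^{i-1}}-\frac Q{p^i}\Bigr)s_i^* .
\end{equation}
Let $\cH(\cW)$ be the subgroup of those $c$ with $W^u(c)\subseteq W^u$ for all $u$. The filtration of $\bar U_w$ splits modulo any of its terms, as $p\nmid|H_w|$. Hence Lemma \ref{graded} gives
\begin{equation}\label{r}
|\cH(\cW)|=q_v^{r(\cW)},\qquad r(\cW)=\frac1k\sum_{i=1}^kr_x(s_i)\in\Z .
\end{equation}

\begin{prop}\label{critical}
Every flag with $d=d(\cW)>0$ satisfies $1+r(\cW)\le ad$. Equality holds exactly for the following flags, which we call \emph{critical}:
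\begin{enumerate}
\item[\rm i)] $s_1=\dots=s_k=s$, with $(x,s)$ extremal;
\item[\rm ii)] $G=A_4$, $x\ne0$ and $s_1=s_2=0$, so that $(r,d)=(0,2)$;
\item[\rm iii)] $G=A_4$, $x=0$ and $(s_1,s_2)=(1,0)$, so that $(r,d)=(1,4)$.
\end{enumerate}
There is $\delta\in(0,\frac14)$ such that all the other flags with $d>0$ satisfy $1+r\le(a-2\delta)d$.
\end{prop}
\begin{proof}
Let $e>1$. If $s$ is a break or $s=0$, then $1+r_x(s)\le A(1-1/e+s^*)$. For $s=0$ this is strict under \eqref{W}, and is an equality for $A_4$. The weights in \eqref{d} decrease strictly and add up to $Q-1$. Averaging over $i$ and using Chebyshev's sum inequality, we get
\[
1+r\le A\Bigl(1-\frac1e+\frac1k\sum_is_i^*\Bigr)\le ad .
\]
The second inequality is strict unless all the $s_i$ are equal.

Let $e=1$, and let $j\ge1$ be the number of non-zero $s_i$. Then $r=\sum_{i\le j}(s_i-\lfloor s_i/p\rfloor)$. For every integer $s\ge1$,
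\[
1+j(s-\lfloor s/p\rfloor)\le A_j(1+s),
\]
with equality only if $s=p-1$, or $j=1$ and $s<p$. For $s<p$ this is immediate, and for $s\ge p$ it follows from $s-\lfloor s/p\rfloor\le(1+s)(p-1)/p$. Averaging as before gives $1+r\le A_jd/(Q-Q/p^j)$, with equality only if $s_1=\dots=s_j$.

The difference between $A_{j+1}/(1-p^{-j-1})$ and $A_j/(1-p^{-j})$ has the sign of $p^{j+1}-p-1-j(p-1)$. This is positive, except for $(p,j)=(2,1)$, where it vanishes. So $1+r\le A_kd/(Q-1)\le ad$, and the cases of equality are i) and iii).

Finally $r_x(s)\le k(1-1/p)s+O(1)$, so $r\le k(1-1/p)d/(Q-1)+O(1)$, again by Chebyshev's inequality. Since $k(1-1/p)<A$, this gives the last assertion for large $d$. Only finitely many pairs $(r,d)$ remain.
\end{proof}

Let $\cT$ be the set of the triples $(x,r,d)$ given by i), ii) and iii). We define $b$ to be the number of orbits of $(x,r,d)\mapsto(qx,r,d)$ on $\cT$. For $A_4$ we have
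\[
\cT=\{(0,2,6),\ (0,1,4),\ (\pm\tfrac13,1,4),\ (\pm\tfrac13,0,2)\},
\]
so $b=6$ if $q\equiv1$ and $b=4$ if $q\equiv2\pmod3$. Let $d_0$ be the largest $d$ occurring in $\cT$, and fix
\[
\eta=\frac\delta{2d_0(m+1)},\qquad\rho=q^{-a+\eta}.
\]

\begin{corollary}\label{expansion}
For every character $\psi$ of $\cH_v$ we have, in the norm $\|\cdot\|_\rho$,
\[
Z_v(\chi,\psi)=\mathbf 1_{x=0}+\sum_{\substack{\cW\text{ critical}\\ \psi|\cH(\cW)=1}}q_v^{r(\cW)}T_v^{d(\cW)}+O(q_v^{-1-\delta}).
\]
Each term of the sum has norm at most $q_v^{-1+d_0\eta}$. If $G=A_4$, the error is $O(q_v^{-2})$ in the norm $\|\cdot\|_{q^{-1/2}}$.
\end{corollary}
\begin{proof}
There are $O(d^k)$ flags with a given $d>0$. So the non-critical ones contribute $\ll\sum_{d\ge1}d^kq_v^{-1-\delta d}$. A critical flag $\cW$ has boundedly many proper subflags, each with a smaller $r$. Hence all but $O(q_v^{r-1})$ elements of $\cH(\cW)$ have flag $\cW$, and the expansion follows by summing $\psi$ over $\cH(\cW)$. For $A_4$, formula \eqref{d} shows that $d$ is even, so the non-critical flags with $d>0$ have $r-d/2\le-2$.
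\end{proof}

\section{The contribution of the class group}\label{sec:class}

In this section we bound $M_1$. Fix a surjective $\chi$ with $f(\chi)=f$, and $\omega\ne0$. Since $V$ is irreducible, $\omega$ is injective. So $\dlog\omega(\xi)$ is a non-zero regular differential on $L$ for each $0\ne\xi\in V$. Let $S$ consist of the ramified places and of the places below a zero of one of these differentials. By Riemann--Hurwitz, $\deg S\ll f+1$.

Consider the flag equal to $W$ for $u\le s$ and to $0$ for $u>s$. Its group $\cH(\cW)$ is $\Hom_{H_w}(\bar U_w/\bar U_w^{es+1},W)$. As the trace pairing is perfect,
\begin{equation}\label{orth}
\psi_{\omega,v}\text{ is trivial on }\cH(\cW)\iff\omega_w(W)\subseteq\bar U_w^{es+1}.
\end{equation}
By \eqref{dlog} and Corollary \ref{expansion}, $Z_v(\chi,\psi_{\omega,v})=1+O(q_v^{-1-\delta})$ for $v\notin S$.

Let $j$ be maximal with $\omega_w(V)\subseteq\bar U^j_w$, and put $y_v=j/e_v$. Then $V$ and $\bar U^j_w/\bar U^{j+1}_w$ have a common constituent, so $y_v$ is a break. Lemma \ref{digits} and \eqref{orth} now give the key fact:
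\begin{equation}\label{key}
\text{if }y_v\le1,\text{ then no flag of kind i) occurs in the sum of Corollary \ref{expansion}.}
\end{equation}

\subsection{The case \eqref{W}}

\begin{lemma}\label{torsion}
We have $|\cS_L|\ll q^{\epsilon f}$.
\end{lemma}
\begin{proof}
Identify $\cS_L$ with a group of regular differentials fixed by $\Car$. Fix a non-constant $t\in K$ and an integer $J\ge1$. The additive map
\[
(\vartheta_0,\dots,\vartheta_J)\mapsto\sum_{i=0}^Jt^{ip^J}\vartheta_i
\]
is injective on $\cS_L^{J+1}$. Indeed, if the sum vanishes, applying $\Car$ repeatedly gives $\sum_it^{ip^j}\vartheta_i=0$ for $0\le j\le J$. This is a Vandermonde system in the distinct elements $t^{p^j}$.

The image consists of differentials with poles bounded by $Jp^J\dv_\infty(t)$. These form a space of dimension at most $mf+O_J(1)$ over $\F_q$. So $|\cS_L|\ll_Jq^{mf/(J+1)}$.
\end{proof}

\begin{prop}\label{errW}
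If \eqref{W} holds, then $\|M_1\|_\rho$ and $\|M_0\|_\rho$ are finite.
\end{prop}
\begin{proof}
The differential $\dlog\omega(1)$ has order at least $e_vy_v-1$ at every $w\mid v$. Its divisor has degree $m(2g-2)+\sum_w(e_v-1)\deg w$. Therefore
\[
\sum_v(y_v-1)\deg v\le2g-2 .
\]
Let $f_-$ be the total degree of the places with $y_v<1$; they are all ramified. The other ramified places have $y_v\ge1+1/m$. So $(f-f_-)/m-f_-\le2g-2$, which gives $f_-\ge f/(m+1)-2g$.

Under \eqref{W} all critical flags are of kind i). By \eqref{key}, Corollary \ref{expansion} and \eqref{div},
\[
\Bigl\|\prod_vZ_v(\chi,\psi_{\omega,v})\Bigr\|_\rho\ll C^{|S|}q^{-f+d_0\eta f-\delta f_-}\ll q^{(-1-d_0\eta+\epsilon)f}.
\]
As $\omega$ is determined by $\omega(1)$, Lemma \ref{torsion} shows that there are $O(q^{(1+2\epsilon)f})$ pairs $(\chi,\omega)$ with a given $f$. So the sum converges. In $M_0$ the zero flag at a ramified place is not critical, so the term of $\chi$ has norm at most $q^{-(1+\delta)f}$.
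\end{proof}

\subsection{The case of $A_4$}
Let $B=B(\chi,\omega)$ be the sum of the ramified places with $y_v>1$, and let $|B|$ be their number.

\begin{prop}\label{moment}
If $G=A_4$, then
\[
\sum_{f(\chi)=f}\ \sum_{\omega\ne0}2^{|B(\chi,\omega)|}\ll(f+1)^{b-3}q^f .
\]
\end{prop}
\begin{proof}
We may suppose $f>0$. Fix a reduced divisor $B$ of degree $t$. Since $\sum_B8^{|B|}q^{-3\deg B/2}$ converges, it suffices to show that the number of pairs $(\chi,\omega)$ with this $B$ is
\begin{equation}\label{goal}
\ll f^{b-3}\,4^{|B|}q^{f-3t/2}.
\end{equation}

We first parametrize the pairs. Let $K'=K\F_4$, with constant field $\F_{q'}$, and let $L'=L\F_4$. In this proof degrees on $K'$ are taken over $\F_{q'}$. The direct image of the structure sheaf of $L'$ splits into eigensheaves as $\mathcal O\oplus\cL_1^{-1}\oplus\cL_2^{-1}$. Local generators $z_i$ of $\cL_i^{-1}$ satisfy
\[
z_1^2=h_2z_2,\qquad z_2^2=h_1z_1,
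\]
for global sections $h_2$ of $\cL_1^2\cL_2^{-1}$ and $h_1$ of $\cL_2^2\cL_1^{-1}$. At a ramified place $z_1,z_2$ have orders $1,2$ in some order, so $\dv h_1+\dv h_2$ is the reduced branch divisor. With $l_i=\deg\cL_i$ we get $l_1+l_2=f$ and $l_i\ge0$.

The differential $\vartheta=\dlog\omega(1)$ has trace zero. So $\vartheta=\gamma_1/z_1+\gamma_2/z_2$, with rational sections $\gamma_i$ of $\Omega\otimes\cL_i$, where $\Omega$ is the canonical sheaf of $K'$. The two summands are $\F_4$-linear combinations of the conjugates of $\vartheta$. At a ramified place,
\[
\ord_w(\gamma_i/z_i)=3\ord_v\gamma_i+2-\ord_wz_i .
\]
It follows that the $\gamma_i$ are regular and, by \eqref{dlog}, that both vanish on $B$. The equation $\Car\vartheta=\vartheta$ reads
\begin{equation}\label{system}
\Car(h_2\gamma_2)=\gamma_1,\qquad\Car(h_1\gamma_1)=\gamma_2 .
\end{equation}
In particular both $\gamma_i$ are non-zero; put $E_i=\dv\gamma_i$. The data $(\cL_i,h_i,\gamma_i)$ determine $L'$ and $\vartheta$ up to isomorphism, and so they determine $(\chi,\omega)$ up to boundedly many choices.

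We need two estimates. For an effective divisor $E$, put $\langle E\rangle=\deg\lceil E/2\rceil$. In characteristic $2$ the exact differentials are the $u^2\,dz$, for a fixed separating element $z$, and $\dv(dz)$ is divisible by $2$. Hence, for $\cL$ of degree $l$, the kernel of $\Car$ on $H^0(\Omega\otimes\cL^2(-E))$ is in bijection with the sections of a line bundle of degree $g-1+l-\langle E\rangle$. Thus
\begin{equation}\label{fibre}
\text{the fibres of $\Car$ on }H^0(\Omega\otimes\cL^2(-E))\text{ have size}\ll {q'}^{\max(0,\,l-\langle E\rangle)}.
\end{equation}
Next, if $B$ consists of $\nu$ places of $K'$, then for $0\le l\ll f$
\begin{equation}\label{sumE}
\sum_{E\ge B,\ \deg E=l}{q'}^{-\langle E\rangle}\ll f\,2^\nu{q'}^{-t}.
\end{equation}
To see this, write $E=E'+2E''$ with $E'$ reduced, so that $\langle E\rangle=\deg E'+\deg E''$. Choose $\deg E''$, and choose for each place of $B$ one of $E',E''$ which contains it. There remain $O({q'}^{\langle E\rangle-t})$ possibilities.

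\underline{Case $q\equiv1\pmod3$.} Here $K'=K$. There are $O(f)$ choices for $(\cL_1,\cL_2)$. Fix one; by symmetry we may suppose $\Delta=l_1-l_2\ge0$. Note that $\deg h_1=l_2-\Delta$ and $\langle E_i\rangle\le l_1+O(1)$. By \eqref{system} and \eqref{fibre}, given $\gamma_1$ and $\gamma_2$ there are $O(q^{l_1-\langle E_i\rangle})$ choices for each $h_i$.

If $\Delta\le t/2$, we choose $\gamma_1,\gamma_2$ first. By \eqref{sumE}, the number of solutions is
\[
\ll f^24^{|B|}q^{2l_1-2t}\le f^24^{|B|}q^{f-3t/2}.
\]

If $\Delta>t/2$, we choose $\gamma_2,h_1,\gamma_1,h_2$ in this order. Let $B_1$, of degree $t_1$, be the part of $B$ on which $h_1$ vanishes. For each $B_1$ there are $O(q^{l_2-\Delta-t_1})$ choices for $h_1$. The product $h_1\gamma_1$ vanishes on $E=\dv h_1+B$, and $\langle E\rangle=l_2-\Delta+t-t_1$. So by \eqref{fibre} there are $O(q^{\max(0,\Delta-t+t_1)})$ choices for $\gamma_1$. Thus each $\gamma_2$ gives
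\[
\ll2^{|B|}q^{l_2-\min(\Delta,t)}\le2^{|B|}q^{l_2-t/2}
\]
pairs $(h_1,\gamma_1)$. Choosing $h_2$ and summing over $\gamma_2$ by \eqref{sumE}, we find $O(f4^{|B|}q^{f-3t/2})$ solutions. As $b-3=3$, this proves \eqref{goal}.

\underline{Case $q\equiv2\pmod3$.} Here $q'=q^2$. The non-trivial automorphism of $L'/L$ commutes with $H$, fixes $\vartheta$ and exchanges the two eigensheaves. So $\cL_2,h_2,\gamma_2$ are the conjugates of $\cL_1,h_1,\gamma_1$, and $l_1=l_2=f/2$. There are $O(1)$ choices for $\cL_1$. Given $\gamma_1$, the second equation of \eqref{system} leaves $O({q'}^{f/2-\langle E_1\rangle})$ choices for $h_1$. By \eqref{sumE}, with $\nu\le2|B|$, the total is $O(f4^{|B|}q^{f-2t})$. As $b-3=1$, this proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{errA4}
If $G=A_4$, the absolute values of the coefficients of $M_1$ and $M_0$ in degrees at most $n$ have sum $O(n^{b-2+\epsilon}q^{n/2})$.
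\end{corollary}
\begin{proof}
Use the norm $\|\cdot\|_{q^{-1/2}}$. By \eqref{key} and Corollary \ref{expansion}, the factor $Z_v(\chi,\psi_{\omega,v})$ at a ramified place has norm at most $q_v^{-1}(1+C/q_v)$ outside $B$, and at most twice this on $B$. At the other places of $S$ its norm is at most $1+C/q_v$. By \eqref{div}, the product has norm $O(2^{|B|}q^{-f}(f+1)^\epsilon)$. It is divisible by $T^{2f}$, so only $f\le n/2$ matters, and Proposition \ref{moment} gives the bound for $M_1$. For $M_0$ the sum is the number of $\chi$ with $f(\chi)\le n/2$, which is $O(nq^{n/2})$.
\end{proof}

\section{Extensions with bounded discriminant}\label{sec:count}

It remains to study $M(T)$. For $\lambda\in\Hom(U_v,H)$ of type $x$, put
\[
\beta_v(\lambda)=\mathbf 1_{x=0}+\sum_{(r,d):\ (x,r,d)\in\cT}q_v^rT_v^d ,
\]
and write $\beta_v(\chi_v)$ for $\beta_v(\chi_v|U_v)$. A triple of kind i) or ii) with the type of $\chi_v$ comes from exactly one flag. For unramified $\chi_v$, the flags of kind iii) correspond to the $H_w$-stable lines in $\F_4$, so there are $1+\chi(v)+\bar\chi(v)$ of them. We therefore set $\Lambda_v=1$ under \eqref{W}, and for $A_4$
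\[
\Lambda_v(U)=(1-\chi(v)U^{\deg v})^{-1}(1-\bar\chi(v)U^{\deg v})^{-1},
\]
with $\chi(v)=0$ at ramified places. By Corollary \ref{expansion},
\begin{equation}\label{factor}
Z_v(\chi,1)=\bigl(\beta_v(\chi_v)+R_v(\chi_v)\bigr)\Lambda_v(qT^4),\qquad\|R_v(\chi_v)\|_\rho\le C_0q_v^{-1-\delta},
\end{equation}
for a constant $C_0$. Put $P_\chi=\prod_v(\beta_v(\chi_v)+R_v(\chi_v))$. We sum these products by the method of Wright and Wood \cite{Wr,Wo}.

\begin{lemma}\label{charsum}
There is an integer $h\ge1$ such that, with $\Pi(T)=(1-(q^aT)^h)^b$ and $\chi$ running over the surjective characters, the following hold.
\begin{enumerate}
\item[\rm a)] The function $\Pi\sum_\chi P_\chi$ extends holomorphically to $|T|<\rho$. This remains true for any holomorphic functions $R_v(\chi_v)\ll q_v^{-1-\delta}$, which may also depend on a second variable.
\item[\rm b)] For real $T\to q^{-a}$ from below, $\sum_\chi P_\chi\gg\tau^{-b}$, where $\tau=1-q^aT$.
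\end{enumerate}
\end{lemma}
\begin{proof}
a) By M\"obius inversion it suffices to sum over all characters with values in a subgroup of $H$. We treat $H$ itself; for a subgroup one only omits some orbits of $\cT$. All sums converge absolutely for $|T|<q^{-a}$.

Fix a finite set $S_0$ of places generating $\Pic K$, and expand the factors of $P_\chi$ outside $S_0$. We obtain a sum, over finite sets $S\supseteq S_0$ and families $\chi'=(\chi'_v)_{v\in S}$ of local characters, of the terms
\begin{equation}\label{term}
\prod_{v\in S_0}(\beta_v+R_v)(\chi'_v)\prod_{v\in S\setminus S_0}R_v(\chi'_v)\sum_{\chi:\ \chi_v=\chi'_v\ (v\in S)}\ \prod_{v\notin S}\beta_v(\chi_v).
\end{equation}
The id\`ele class group is $(\prod_{v\in S}K_v^\times\times\prod_{v\notin S}U_v)/\mathcal O_S^\times$. So the inner sum is the average, over $\alpha\in\mathcal O_S^\times/\mathcal O_S^{\times m}$, of
\begin{equation}\label{average}
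\prod_{v\in S}\chi'_v(\alpha)\ \prod_{v\notin S}\ \sum_{\lambda\in\Hom(U_v,H)}\lambda(\alpha)\beta_v(\lambda).
\end{equation}

Let $o$ be the orbit of $(x,r,d)\in\cT$, let $e$ be the order of $x$, and let $K_o=K(\mu_e)$, of degree $|o|$ over $K$. The types in $o$ occur at $v$ exactly when $v$ splits completely in $K_o$. By \eqref{type}, the corresponding numbers $\lambda(\alpha)$ are then the values, at the places above $v$, of a fixed power $\varphi_{o,\alpha}$ of the $e$-th power residue symbol of $\alpha$. Hence, on $|T|<\rho$, the expression \eqref{average} equals
\[
\prod_oL(q^rT^d,\varphi_{o,\alpha})
\]
times a holomorphic function bounded by $C^{|S|}$.

Here $|q^rT^d|\le q^{-3/4}$, so Lemma \ref{Lbound} applies unless $\varphi_{o,\alpha}$ factors through the degree. There are finitely many such characters of order dividing $m$. Their $L$-functions are twisted zeta functions, whose poles in this disc are simple and lie where $q^{r+1}T^d=(q^aT)^d$ is a root of unity. So, for $h$ sufficiently divisible, $\Pi$ times \eqref{average} is holomorphic and $O(q^{\epsilon\deg S})$. There are at most $m^{2|S|}$ families $\chi'$. Thus $\Pi$ times the sum of the terms \eqref{term} is dominated by $\sum_SC^{|S|}q^{(\epsilon-1-\delta)\deg S}<\infty$.

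b) For real $0<T<q^{-a}$, \eqref{factor} shows that the factors of $P_\chi$ are non-negative. So they are at least $\beta'_v=\max(0,\beta_v-C_0q_v^{-1-\delta})$. Fix $S\supseteq S_0$ such that $C_0q_v^{-1-\delta}\le\frac12$ outside $S$, and fix a surjective character $\chi'$ which factors through the degree. Keep only the $\chi$ which agree with $\chi'$ at the places of $S$. They are surjective, since $S$ generates $\Pic K$. Their factors at $S$ are bounded below, since $Z_v(\chi,1)\ge1$ there.

We are left with the average of \eqref{average}, with $\beta'_v$ in place of $\beta_v$. The product over $S$ is now $1$, by the product formula. The term $\alpha=1$ is $\asymp\tau^{-b}$. If all the $\varphi_{o,\alpha}$ are trivial, the term of $\alpha$ equals that of $1$. Otherwise one of the $L$-functions stays bounded, and the term is $O(\tau^{1-b})$.
\end{proof}

For $A_4$ we must still average the factor $L(qT^4,\chi)L(qT^4,\bar\chi)$. We do this by convexity in two variables, a device familiar from the theory of multiple Dirichlet series (see for instance \cite{AB}).

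\begin{prop}\label{mainterm}
For a suitable $h$, the function $\Pi M$ is holomorphic in a disc of radius greater than $q^{-a}$. The pole of $M$ at $T=q^{-a}$ has order exactly $b$.
\end{prop}
\begin{proof}
Under \eqref{W} this is Lemma \ref{charsum}. Let $G=A_4$. For each of the two surjective characters which factor through the degree, $P_\chi$ is $\zeta_K(q^2T^6)\zeta_K(qT^4)$ times a holomorphic function, where $\zeta_K(U)=L(U,1)$. The two $L$-functions have disjoint simple poles. So the term of $\chi$ in $M$ has poles of order at most $3<b$, at zeros of $\Pi$ if $12\mid h$. We discard these two characters and put
\[
\Phi(T,U)=\Pi(T)\sum_\chi P_\chi(T)\,L(U,\chi)L(U,\bar\chi).
\]
By Lemma \ref{Lbound}, $\Phi$ is holomorphic for $|T|<q^{-1/2}$ and $|U|<q^{-3/4}$. For $|U|<q^{-2}$ the factors $\Lambda_v(U)=1+O(q_v^{-2})$ can be absorbed in $R_v$. So by Lemma \ref{charsum} a), $\Phi$ is also holomorphic for $|T|<q^{-1/2+\eta}$ and $|U|<q^{-2}$.

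The power series of $\Phi$ converges absolutely on both polydiscs. By H\"older's inequality, with weights $9/10$ and $1/10$, it converges for $|T|<q^{-1/2+\eta/10}$ and $|U|<q^{-7/8}$. Setting $U=qT^4$ proves the first assertion.

Now let $t=q^{1/2}T=1-\tau$ be real and tend to $1$ from below. The factor of $P_\chi$ at $v$ is $O(t^{\deg v}/q_v)$ if $v$ is ramified, and $1+O(t^{\deg v}/q_v)$ otherwise. Hence
\[
\sum_\chi t^{-f(\chi)/2}P_\chi\ll\prod_v(1+Ct^{\deg v/2}/q_v)\ll\tau^{-C'}
\]
for some $C'$. So the characters with $f(\chi)>\tau^{-2}$ contribute $O(1)$ to $\sum_\chi P_\chi$. For the others, $|L(qT^4,\chi)|^2\gg\tau^{1/2}$ by Lemma \ref{Lbound}. Lemma \ref{charsum} b) now gives $M\gg\tau^{-b+1/2}$, so the pole has order $b$.
\end{proof}

We can now state the result of the paper in full.

\begin{theo}\label{main}
Let $K$ be any global function field of characteristic $p$, with constant field $\F_q$. Let $m\ge2$ be prime to $p$, let $k$ be the order of $p$ modulo $m$, and let $N(n)$ count the extensions of degree $p^k$ with group $\F_{p^k}\rtimes\mu_m$ and discriminant of degree at most $n$.
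\begin{enumerate}
\item[\rm 1)] Suppose that \eqref{W} holds, as it does for $k\ge3$ and in the other cases of Proposition \ref{cases}. Let $a=A/(p^k-1)$, and let $b$ be the number of orbits of $(x,s)\mapsto(qx,s)$ on the extremal pairs. Then, for some $\eta'>0$,
\[
N(n)=\bigl(c_{b-1}(n)n^{b-1}+\dots+c_0(n)\bigr)q^{an}+O(q^{(a-\eta')n}),
\]
where the $c_i$ are periodic and $c_{b-1}(n)>0$ for all $n$. If $p=2$, then $a=(k+1)/(2^{k+1}-2)$ and $b=1$.
\item[\rm 2)] Suppose that $p=2$ and $G=A_4$. Let $b=6$ if $q\equiv1$ and $b=4$ if $q\equiv2\pmod3$. Then
\[
N(n)=c_{b-1}(n)\,n^{b-1}q^{n/2}+O(n^{b-2+\epsilon}q^{n/2}),
\]
where $c_{b-1}$ is periodic and positive.
\end{enumerate}
In both cases the product \eqref{heur} has radius of convergence $q^{-a}$ and a pole of order $b$ at $T=q^{-a}$.
\end{theo}
\begin{proof}
By Theorem \ref{poisson}, $k(Q-1)N(n)$ is the coefficient of $T^n$ in $(M+M_1-M_0)/(1-T)$. Proposition \ref{errW} and Corollary \ref{errA4} put the contributions of $M_1$ and $M_0$ in the error terms. By Proposition \ref{mainterm}, in a disc of radius greater than $q^{-a}$ the poles of $M/(1-T)$ have order at most $b$ and satisfy $(q^aT)^h=1$. Subtracting the principal parts gives the expansions, with period $h$.

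The function $c_{b-1}$ is non-negative. It is not identically zero, because the pole at $q^{-a}$ has order $b$. Since $N$ is non-decreasing, $c_{b-1}(n+1)\ge q^{-a}c_{b-1}(n)$. So $c_{b-1}$ is positive everywhere.

Finally, the number of unramified classes in $H^1(K_v,V_\chi)$ is $|V^{H_w}|$. So each element of $\cH_v$ comes from exactly $Q$ cocycles, and the factor of \eqref{heur} at $v$ is
\[
\frac1m\sum_{\chi_v}Z_v(\chi,1)=\sum_{\lambda}\beta_v(\lambda)+O(q_v^{-1-\delta}).
\]
The last assertion now follows as in the case $\alpha=1$ of \eqref{average}.
\end{proof}

For example, let $p=5$ and $m=3$, so that $G$ has degree $25$. Then $A=9/5$, and the extremal pairs are $(0,4)$ and $(\pm\frac13,\frac23)$. So $a=3/40$, and $b$ is $3$ or $2$ according as $q\equiv1$ or $2\pmod 3$. The exponent predicted for this group in the tame case is only $1/16$. For $A_4$ and $q_v\equiv1\pmod3$, our factor of \eqref{heur} at $T=q^{-1/2}$ is $1+6q_v^{-1}+O(q_v^{-2})$. After multiplication by $q_v^4$, this matches the mass $q_v^4+6q_v^3+3q_v^2$ found by Fan \cite{Fan} in the study of the quotient $\mathbb A^4/A_4$ in characteristic $2$.

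\end{document}
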